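\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Heteroclinic connections to global and local minimizers\\[1ex]
in the one-dimensional Ohta-Kawasaki model}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We consider the one-dimensional Ohta-Kawasaki model with zero mass, interface parameter $\lambda=1/\epsilon^2$, and nonlocal parameter $\sigma$. For the pair $(\lambda,\sigma)=(16\pi^2,16)$, Cyranka and Wanner showed with computer assistance that the homogeneous state connects to two local and two suspected global energy minimizers. We prove analytically that it connects to every nontrivial global minimizer whenever $\sigma/\lambda$ is below an absolute constant. For fixed $\sigma$ and $\lambda\to\infty$, it also connects to at least $(1-o(1))\sqrt\lambda/\log\lambda$ strict local minimizers. In addition, we give an explicit criterion for connections which applies to all unstable modes if $\sigma/\lambda\ge9/100$. It recovers the theorem of Cyranka and Wanner, and we show that their suspected global minimizers are indeed global.

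\section{Introduction}

This paper asks which stable patterns of the \emph{Ohta-Kawasaki diblock copolymer model}~\cite{OK} can form out of the perfectly mixed state. A first rigorous answer is due to Cyranka and Wanner~\cite{CW}. At one pair of parameters, where the homogeneous state has Morse index two, they verified heteroclinic connections to four stable equilibria. Their proof does not decide whether any of these is a global minimizer. We establish connections on unbounded regions of the parameter plane, for arbitrarily large Morse index, and to equilibria which are proved to be global minimizers.

The later work known to us is also computer-assisted and treats individual parameter values. Van den Berg, Gameiro, Lessard, and van der Vorst~\cite{BGLV} force four connecting orbits by computing Morse indices, and van den Berg and Breden~\cite{BB} validate the convergence of a trajectory to a stable state. Lessard and Takayasu~\cite{LT} enclose trajectories in two dimensions. For the Cahn-Hilliard case $\sigma=0$, connections follow from the Conley index theory of Mischaikow~\cite{Mi}. That theory needs a simple equilibrium structure, which secondary bifurcations destroy for $\sigma>0$.

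\subsection{The model and the main results}

For $\lambda,\sigma>0$ we study, on the domain $(0,1)$, the problem
\begin{equation}\label{ok}
 u_t=-\bigl(u_{xx}+\lambda(u-u^3)\bigr)_{xx}-\lambda\sigma u,\qquad
 u_x=u_{xxx}=0\ \text{ at }x=0,1,\qquad \int_0^1u\,dx=0 .
\end{equation}
It is a gradient flow for the energy
\[
 \int_0^1\Bigl(\frac{u_x^2}{2\lambda}+\frac{(1-u^2)^2}{4}
 +\frac\sigma2\Bigl(\int_0^xu\Bigr)^2\Bigr)dx ,
\]
and minimizers are taken among all $H^1$-functions of mean zero. The mode $\cos k\pi x$, or briefly $k$, is \emph{unstable} if $k^2\pi^2(\lambda-k^2\pi^2)>\lambda\sigma$. We say that an equilibrium $u_*\ne0$ is \emph{reached} if some solution converges to $0$ as $t\to-\infty$ and to $u_*$ as $t\to\infty$. Finally, $X_k$ denotes the closed span in $H^1$ of the functions $\cos jk\pi x$ with $j$ odd. This space is invariant under~\eqref{ok}.

\begin{theorem}[Connections to the energy minimizers]\label{main}
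For every $0<\alpha\le1/4$ there is a $\gamma_0>0$ such that the following holds for all $\lambda,\sigma>0$ with $\sigma\le\gamma_0\lambda$. Let $k_0=\alpha(\sigma\sqrt\lambda)^{1/3}$.
\begin{itemize}
\item[(a)] For every unstable $k\ge k_0$, the space $X_k$ contains exactly one equilibrium $u_k$ which is positive on $[0,1/(2k))$. Both $u_k$ and $-u_k$ are reached.
\item[(b)] Every nonzero global minimizer is one of the equilibria $\pm u_k$ from (a), and is therefore reached.
\item[(c)] If $k_0\le k\le\sqrt\lambda/(2\log(\lambda/\sigma))$, then $k$ is unstable and $\pm u_k$ are strict local minimizers.
\end{itemize}
\end{theorem}

For each fixed $\sigma$ the theorem applies to all large $\lambda$, and (c) then gives the count stated in the abstract. That global minimizers are periodic in this limit was proved by M\"uller~\cite{Mu}, see also Ren and Wei~\cite{RW3}. Local minimizers with a given number of layers were constructed in~\cite{RW0}. The main new point is that these states are reached. Our second result involves no smallness assumption.

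\begin{theorem}[An explicit parameter region]\label{explicit}
Let $\lambda,\sigma>0$.
\begin{itemize}
\item[(a)] If $k$ is unstable and $3k$ is not, then $X_k$ contains exactly two nonzero equilibria $\pm u_k$, and both are reached. If $\sigma/\lambda\ge9/100$, this applies to every unstable $k$.
\item[(b)] For $\lambda=16\pi^2$ and $\sigma=16$, part (a) applies to $k=2$ and $k=3$. The global minimizers are exactly $\pm u_2$, and $\pm u_3$ are nondegenerate local minimizers of higher energy.
\end{itemize}
\end{theorem}

The stable states of~\cite{CW} attract multiples of $\cos2\pi x$ and $\cos3\pi x$, so they lie in $X_2$ and $X_3$. Hence they are the states in (b).

\subsection{Framework for finding the connecting orbits}

If $X_k$ contains only one unstable mode, it suffices to show that its nonzero equilibrium is unique up to sign. For the global minimizers in Theorem~\ref{main}, however, the number $m$ of unstable modes in $X_k$ is unbounded, and we have no classification of the equilibria. Instead we sort them into at most $m$ narrow bands of the \emph{Cahn-Hilliard} energy. We then show that a certain linear functional cannot vanish along an orbit once it has entered its final band. The Borsuk-Ulam theorem produces an orbit which descends to the lowest band.

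This use of the unstable sphere is modeled on the work of Brunovsk\'y and Fiedler~\cite{BF} on second-order equations. Their main tool, the monotone zero number, is not available here. We replace it by a lower bound on the dissipation that does not deteriorate on long intervals. This bound rests on a local energy balance, in the spirit of~\cite{GS}.

\subsection{Structure of the paper}

Section~\ref{secset} fixes the setting, and Section~\ref{secbands} constructs the energy bands. The connections are obtained in Section~\ref{secproof}, using a barrier estimate which is verified in Section~\ref{secbar}. Section~\ref{secmin} identifies the minimizers, and Section~\ref{secend} describes what remains open. The appendix proves Theorem~\ref{explicit}(b).

\section{Rescaling and basic setting}\label{secset}

Let $\gamma=\sigma/\lambda$ and $L=\sqrt\lambda$. After rescaling space and time, \eqref{ok} becomes
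\[
 u_t=v''-\gamma u,\qquad v=-u''-u+u^3\qquad\text{on }(0,L).
\]
The primitive $w=\int_0^xu$ satisfies $w_t=v'-\gamma w$. With $\|\cdot\|$ the $L^2$-norm, we set
\[
 e=\tfrac12u'^2-\tfrac12u^2+\tfrac14u^4,\qquad E_0=\int e,\qquad
 E=E_0+\tfrac\gamma2\|w\|^2=\tfrac12Q(u)+\tfrac14\int u^4 .
\]
Then $\dot E=-\|w_t\|^2$. The quadratic form $Q$ has the symbol $\nu(q)=q^2-1+\gamma/q^2$, and $k$ is unstable if and only if $\nu(k\pi/L)<0$. On an interval $I$ we also use the nonnegative energy $\tilde E=E+|I|/4$.

We use the following standard facts~\cite{He}. Orbits of bounded sets are precompact in every Sobolev space for $t\ge1$, and the $\omega$-limit set of a point is a connected set of equilibria. If $X_k$ contains $m\ge1$ unstable modes, then the local strong unstable manifold of $0$ in $X_k$ is the graph of an odd map over their span, whether or not $0$ is hyperbolic. A small sphere in this manifold gives a continuous family of smooth solutions $u_\xi$ with
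\begin{equation}\label{sphere}
 u_{-\xi}=-u_\xi,\qquad \lim_{t\to-\infty}u_\xi(t)=0,\qquad E(u_\xi(t))<0
 \qquad\text{for }\xi\in S^{m-1}.
\end{equation}

\begin{definition}[Cell problem]
Let $\ell=L/(2k)$. After a translation, the elements of $X_k$ are functions on $\R$ which are odd about $0$ and even about $\ell$. We call $(0,\ell)$ the \emph{cell}.
\end{definition}

On the cell we have $u(0)=v(0)=0$, $u'(\ell)=v'(\ell)=0$, and $w=-\int_x^\ell u$. Its modes are $\sin q_jx$, where
\[
 h_j=\frac{2\ell}{2j-1},\qquad q_j=\frac{\pi}{h_j},\qquad j\ge1 .
\]
For the cell problem, all norms and energies are taken over $(0,\ell)$. We abbreviate
\[
 a=\|u\|_\infty,\qquad d=\|v'\|,\qquad \delta=\sqrt\ell\,d,\qquad
 H=\tfrac12u'^2+\tfrac12u^2-\tfrac14u^4 .
\]
The identity $(H+vu)'=v'u$ and evaluation at a maximum point of $|u|$ give
\begin{equation}\label{basic}
 |v|\le\delta,\qquad a^3-a\le\delta,\qquad |H(x)-H(0)|\le2\delta a,\qquad
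 \bigl|\tfrac12a^2-\tfrac14a^4-H(0)\bigr|\le2\delta a .
\end{equation}

\section{Equilibria, almost equilibria, and energy bands}\label{secbands}

\subsection{The case of one unstable mode}

\begin{lemma}[Uniqueness up to sign]\label{one}
A subspace on which $Q$ has exactly one negative eigenvalue contains at most one pair $\pm u$ of nonzero equilibria.
\end{lemma}

\begin{proof}
Let $u,y$ be nonzero equilibria in the subspace. Testing their equations gives $Q(u)=-\int u^4$, $Q(y)=-\int y^4$, and $Q(u,y)=-\int u^3y=-\int uy^3$. Since $Q(u)<0$, the form is nonnegative on the $Q$-orthogonal complement of $u$. This yields the reverse Cauchy-Schwarz inequality $Q(u,y)^2\ge Q(u)Q(y)$, that is,
\[
 \int u^3y\int uy^3\ \ge\ \int u^4\int y^4 .
\]
So equality holds in H\"older's inequality, and $y$ is a multiple of $u$. The equation forces $y=\pm u$.
\end{proof}

\subsection{Almost equilibria}

For the rest of this section we fix $M\ge8$ and consider cells with
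\begin{equation}\label{range}
 \ell>\pi/2,\qquad \gamma\ell^3\le M .
\end{equation}
The letters $c,C$ denote positive absolute constants, and $\gamma$ is small in terms of all other constants. The symbol $o(1)$ refers to $\gamma\to0$, uniformly in~\eqref{range}. Thus $\gamma\ell^p=o(1)$ for each $p<3$, and in particular $s:=\gamma\ell^2=o(1)$.

We recall some classical facts about $\phi''+\phi-\phi^3=0$, see~\cite{CI}. For $h>\pi$ there is a unique positive Dirichlet solution $\phi_h$ on $(0,h)$. Let $\Lambda(h)=E_0(\phi_h)$ and $\sH(h)=\frac12\phi_h'(0)^2$, and set $\Lambda=\sH=0$ for $h\le\pi$. Then $\Lambda'=-\sH$. The inverse of $\sH$ is the time map $T\colon[0,\frac14)\to[\pi,\infty)$. Its expression as an elliptic integral shows that $T'(H)$ is comparable to $(\frac14-H)^{-1}$. In particular $\sH$ is Lipschitz, and
\begin{equation}\label{lip}
 \bigl|\Lambda(h)+\tfrac h4-\Lambda(h')-\tfrac{h'}4\bigr|\le C|\sH(h)-\sH(h')|
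 \qquad\text{for }h,h'\ge\pi .
\end{equation}
The function $\Lambda(h)+h/4$ increases to $c_0=2\sqrt2/3$, the energy of the layer $\theta(x)=\tanh(x/\sqrt2)$. With $\rho(h)=\min\{(h-\pi)_+,1\}$ we have
\begin{equation}\label{rho}
 \Lambda(h)\le-ch\rho(h)^2,\qquad \Lambda(h)+h\sH(h)\ge c\rho(h).
\end{equation}
Finally,
\begin{equation}\label{coer}
 -\partial_x^2-1+3\phi_h^2\ge c\quad\text{on }H^1_0(0,h),\qquad\text{for }h\ge2\pi .
\end{equation}
Indeed, $-\partial_x^2-1+\phi_h^2\ge0$, so the form in~\eqref{coer} dominates both $2\int\phi_h^2z^2$ and $\int(z'^2-z^2)$. Use Poincar\'e's inequality within distance $1/2$ of the endpoints, and $\phi_h\ge c$ elsewhere.

The energy levels of the Cahn-Hilliard equation on the cell are $b_j=(j-\frac12)\Lambda(h_j)$.

\begin{definition}[Almost equilibria]
Let $\cC$ be the set of smooth cell functions $u\ne0$ with $d\le2\gamma\|w\|$. Let $\cC_j$ consist of those which have $2j-1$ nodal intervals in $(0,2\ell)$.
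\end{definition}

Nonzero equilibria satisfy $d=\gamma\|w\|$, so they are interior points of $\cC$. Since $\dot E_0=-\int v'w_t$, solutions satisfy
\begin{equation}\label{lyap}
 \dot E_0\le-\tfrac12d^2\quad\text{and}\quad\|w_t\|\le\tfrac32d\qquad\text{outside }\cC .
\end{equation}

\begin{lemma}[Shape of almost equilibria]\label{shape}
For each $A\ge2\pi$ there is a $K$ such that, for small $\gamma$, every $u\in\cC$ has only simple zeros, lies in some $\cC_j$, and satisfies one of the following.
\begin{itemize}
\item[(I)] $h_j\le K$, \ $\delta\le K\gamma\ell$, \ $ca^2\le h_j-\pi+K\gamma\ell$, \ and $|E_0(u)-b_j|\le K\gamma^2\ell^3$.
\item[(II)] $h_j>A$ and $|E_0(u)-b_j|\le CM/A+o(1)$. On a nodal interval of length $l$, the function $|u|$ is $Cs$-close in $C^2$ to the translate of $\phi_l$.
\end{itemize}
If $j=1$ and $\ell\ge\pi$, then in both cases $|u|=\phi_{2\ell}+o(1)$ uniformly.
\end{lemma}

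\begin{proof}
We have $\delta\le2\gamma\ell\|w\|_\infty\le2sa$. By~\eqref{basic}, $a\le1+o(1)$ and $H$ is everywhere comparable to $a^2$. So the zeros are simple and $u(\ell)\ne0$. Hence $u\in\cC_j$ for some $j$, and the nodal intervals $I_i$ have lengths $l_i$ with mean $h_j$. Let $\kappa=\kappa(A)>0$ be small.

\emph{Case $H(0)\le\frac14-\kappa$.} Here the implied constants may depend on $\kappa$. Let $T=T(H(0))$, so that $T-\pi\ge ca^2$. By~\eqref{basic}, $|u'|=|u'(0)|+O(\delta)$ at each zero. By Gronwall's inequality, $u$ follows the solution $\pm\phi_T$ from there over a length $T+1$, with error $O(\delta)$ in $C^2$. Therefore
\[
 l_i=T+O(\delta/a),\qquad \int_{I_i}|u|=\int_0^T\phi_T+O(\delta).
\]
As the signs alternate, $\|w\|_\infty=O(a+\ell\delta)$. Thus $\delta=O(\gamma\ell a+s\delta)$, which gives $\delta=O(\gamma\ell a)$ and $h_j=T+O(\gamma\ell)$. The functional
\[
 (y,l)\mapsto\frac1{2l}\int_0^1y'^2+l\int_0^1\Bigl(\frac{y^4}4-\frac{y^2}2\Bigr)+H(0)\,l
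\]
on $H^1_0(0,1)\times(0,\infty)$ is critical at $(\phi_T(T\,\cdot),T)$. Its second derivatives with respect to $yy$, $yl$, and $ll$ are $O(1)$, $O(a)$, and $O(a^2)$. For the restriction of $|u|$ to $I_i$, the increments in $y$ and $l$ are $O(\delta)$ and $O(\delta/a)$. Hence
\[
 \int_{I_i}e=\Lambda(T)+\Lambda'(T)(l_i-T)+O(\delta^2).
\]
Summing, and using that $\Lambda'$ is Lipschitz, we get $E_0(u)=b_j+O(\ell(\gamma\ell)^2)$. This is (I).

\emph{Case $H(0)>\frac14-\kappa$.} Consider any sequence with $\kappa,s\to0$. Every local limit of translates of $u$ is a bounded solution of $\phi''+\phi-\phi^3=0$ with $H=\frac14$, hence $\pm1$ or a translate of $\pm\theta$. So $l_i\to\infty$, and $z=|u|-\phi_{l_i}\to0$ uniformly on $I_i$. Moreover,
\[
 -z''+\bigl(3\phi_{l_i}^2-1+o(1)\bigr)z=\pm v .
\]
If $\|z\|_\infty/\delta$ were unbounded, then normalizing $z$ at a maximum point of $|z|$ would give a nonzero bounded limit. It would solve either $z''=2z$ on $\R$, or $z''=(3\theta^2-1)z$ on $[0,\infty)$ with $z(0)=0$. Both are impossible, since the bounded solutions of the second equation are multiples of $\theta'$.

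For small $\kappa$ and $s$ we therefore have $l_i>A$ and $\|z\|_{C^2}\le C\delta$. It follows that
\[
 \int_{I_i}e=\Lambda(l_i)+O(\delta^2l_i),\qquad \sH(l_i)=H(0)+O(\delta).
\]
By monotonicity also $\sH(h_j)=H(0)+O(\delta)$. Now~\eqref{lip} gives $|E_0(u)-b_j|\le C(j\delta+\ell\delta^2)$. Since $j\le2\ell/A$ and $\ell s^2=o(1)$, this is (II). The last assertion is contained in the approximations above.
\end{proof}

\subsection{The energy bands}

Let $c_1>0$ be a small absolute constant, determined by the next proof, and let $n\ge0$ be the number of indices $j$ with $h_j>\pi+c_1/\ell$. Note that $\gamma/q_j^2=o(1)$ for all $j$, and $\gamma/q_j^2=o(1/\ell)$ if $q_j\ge1/2$. Since $h_j-h_{j+1}=h_jh_{j+1}/\ell$, the unstable cell modes are $j=1,\dots,m$, where $m\in\{n,n+1\}$.

\begin{lemma}[The highest and the lowest class]\label{ends}
The sets $\cC_j$ with $j>n+1$ are empty. The set $\cC_{n+1}$ contains at most one pair of equilibria, and none if $m=n$. The set $\cC_1$ contains at most one pair of equilibria.
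\end{lemma}

\begin{proof}
If $u\in\cC_j$ and $j>n$, then (I) holds. This gives $|h_j-\pi|\le c_1/\ell$, hence $j=n+1$, and also $a^2\le Cc_1/\ell$. Writing $\nu_i=\nu(q_i)$, we then have $|\nu_i|\ge c|i-j|/\ell$ for all $i$.

Let $\mathcal L$ be the operator of $Q$. Suppose that $y=\sum y_i\sin q_ix\ne0$ solves $(\mathcal L+V)y=0$, where $\|V\|_\infty\le Cc_1/\ell$. The Cauchy-Schwarz inequality gives $\sum_{i\ne j}|y_i|\le C\ell\|V\|_\infty\|y\|_\infty$, and so
\[
 y=y_j\bigl(\sin q_jx+O(c_1)\bigr),\qquad
 -\nu_j=\frac2\ell\int_0^\ell V\sin^2q_jx\,dx+O(c_1\|V\|_\infty).
\]
For an equilibrium $y=u$ with $V=u^2$ this reads $-\nu_j=\frac34y_j^2(1+O(c_1))$, so $m=n+1$. Now let $u\ne\tilde u$ be two such equilibria whose $j$-th coefficients are positive. We can take $y=u-\tilde u$ and $V=u^2+u\tilde u+\tilde u^2$. This gives $-\nu_j=-3\nu_j(1+O(c_1))$, a contradiction.

For $\cC_1$ and $\ell\le3\pi/2$ we have $m\le1$, and Lemma~\ref{one} applies. For larger $\ell$, two positive equilibria satisfy $u^2+u\tilde u+\tilde u^2=3\phi_{2\ell}^2+o(1)$. So they coincide by~\eqref{coer}.
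\end{proof}

The derivative of $r\mapsto r\Lambda(\ell/r)$ is $\Lambda(h)+h\sH(h)$ with $h=\ell/r$. By~\eqref{rho}, the gap $b_{j+1}-b_j$ is at least $c/\ell$ for $j\le n$, and at least $c$ if $h_j>2\pi$. We choose a small absolute constant $0<\omega<c_0/12$, and then $A$ so large that the error in (II) is at most $\omega$. Set
\[
 \omega_j=\begin{cases}K\gamma^2\ell^3&\text{if }h_j\le A,\\ \omega&\text{if }h_j>A,\end{cases}
 \qquad B_j=(b_j-2\omega_j,\,b_j+2\omega_j).
\]
Since $\gamma^2\ell^3=o(1/\ell)$, the \emph{bands} $B_1<\dots<B_{n+1}$ are disjoint, and $|E_0-b_j|\le\omega_j$ on $\cC_j$.

Fix a smooth $\chi\ge0$ with support in $[\frac14,\frac34]$ and integral one, and let $g(u)=\int\chi u$. The following estimate is proved in Section~\ref{secbar}.

\begin{lemma}[Barrier estimate]\label{barrier}
Let $\omega$ be sufficiently small, $A$ sufficiently large, and then $\gamma$ sufficiently small. Let $j\le n$. Suppose that a smooth solution satisfies $E_0(u(t))\in B_j$ for all $t\ge t_0$, and $u(t)\in\cC$ for some $t\ge t_0$. Then $g(u(t_0))\ne0$.
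\end{lemma}

\section{Proof of the existence of connections}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{explicit}(a)]
The set $\{q>0:\nu(q)<0\}$ is an interval, so $k$ is the only unstable mode in $X_k$. By~\eqref{sphere}, the $\omega$-limit sets of the two solutions $u_\xi$, $\xi\in S^0$, consist of nonzero equilibria and are negatives of each other. Lemma~\ref{one} shows that they are $\{u_k\}$ and $\{-u_k\}$. If $\gamma\ge9/100$, then $\nu(q)<0$ implies $\frac1{10}<q^2<\frac9{10}$, and hence $\nu(3q)\ge0$.
\end{proof}

With $M=1/(8\alpha^3)$, the condition $k\ge k_0$ means $\gamma\ell^3\le M$. Theorem~\ref{main}(a) thus takes the following form.

\begin{theorem}[Rescaled version of Theorem~\ref{main}(a)]\label{cell}
Suppose that $\gamma\ell^3\le M$, that $\nu(q_1)<0$, and that $\gamma$ is small in terms of $M$. Then the cell problem has exactly one equilibrium $U_\ell$ which is positive on $(0,\ell]$, and $\pm U_\ell$ are reached.
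\end{theorem}

\begin{proof}
The $\omega$-limit set of each $u_\xi$ lies in a single set $\cC_j$, and $j\le m$ by Lemma~\ref{ends}. Let $Z_j\subset S^{m-1}$ be the set of the corresponding $\xi$. For $2\le j\le m$ we construct a continuous odd function $\Phi_j$ on $S^{m-1}$ without zeros in $Z_j$.

{\bf First step:} Let $j\le n$. Choose a continuous function $\psi_j$ which is positive on $B_j$ and zero elsewhere, and define
\[
 \Phi_j(\xi)=\int_0^\infty \exp(-t)\,\psi_j\bigl(E_0(u_\xi(t))\bigr)\,g(u_\xi(t))\,dt .
\]
By~\eqref{lyap}, $E_0$ can increase only while it lies in one of the intervals $[b_i-\omega_i,b_i+\omega_i]$. For $\xi\in Z_j$ it therefore never drops below $b_j-\omega_j$, and the times at which it lies in $B_j$ form a half-line. The orbit also lies in $\cC$ for all large times. By Lemma~\ref{barrier}, $g$ has no zero on this half-line. Hence $\Phi_j(\xi)\ne0$.

{\bf Second step:} Let $j=m=n+1$. We may assume that $Z_j\ne\emptyset$. This set is compact, because it is characterized by $E_0(u_\xi(t))\ge b_j-\omega_j$ for all $t\ge0$. Its orbits converge to the single pair $\pm u_*$ from Lemma~\ref{ends}. By Dini's theorem, $E(u_\xi(t))\to E(u_*)$ uniformly on $Z_j$.

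Consequently, any limit point of $u_{\xi_i}(t_i)$ with $\xi_i\in Z_j$ and $t_i\to\infty$ has an orbit of constant negative energy. It is an equilibrium with $E_0\ge b_j-\omega_j$, so it equals $\pm u_*$. We can thus take $\Phi_j(\xi)=\int u_\xi(t_*)\,u_*\,dx$ for a large time $t_*$.

{\bf Third step:} By the Borsuk-Ulam theorem, the odd map $(\Phi_2,\dots,\Phi_m)\colon S^{m-1}\to\R^{m-1}$ has a zero $\xi$; for $m=1$ take any $\xi$. Then $\xi\in Z_1$. So $\cC_1$ contains a pair of equilibria $\pm U_\ell$, which is unique by Lemma~\ref{ends}. The solutions $u_\xi$ and $u_{-\xi}$ converge to its two members.
\end{proof}

\section{Verifying the barrier estimate}\label{secbar}

We need two local bounds. Note that $|v(x)|\le d\sqrt{|x|}$. On an interval $(x_0-1,x_0+1)$ one can compare $\pm u$ with the supersolution $C(1+\sup|v|)^{1/3}/(1-(x-x_0)^2)$, where the supremum is taken over that interval. Together with $u''=u^3-u-v$ this gives
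\begin{equation}\label{local}
 |u|^3+|u'|+|u''|\le C(1+d\sqrt R)\quad\text{on }[0,R],\qquad 1\le R\le\ell .
\end{equation}
Next, let $d\le1$. Then $u=u'(0)y+O(d)$ on $[0,1]$, where $y''=(u^2-1)y$, $y(0)=0$, and $y'(0)=1$. Sturm comparison gives $y\ge\sin x$, and so $|u'(0)|\le C(|g(u)|+d)$.

Now assume the hypotheses of Lemma~\ref{barrier}, and suppose that $g(u(t_0))=0$. Let $t_1\ge t_0$ be the first time at which $u\in\cC$. Then $u(t_1)\in\cC_j$. By~\eqref{lyap} we have $\int_{t_0}^{t_1}d^2\,dt\le8\omega_j$, and $|\dot g|=|\int\chi'w_t|\le Cd$ before $t_1$. For $\beta\in(0,1]$ with $\beta\ge d(t_1)$, let $t(\beta)\in[t_0,t_1]$ be the first time at which $d\le\beta$. Then
\begin{equation}\label{stop}
 \int_{t_0}^{t(\beta)}d\,dt\le\frac{8\omega_j}\beta,
 \qquad\text{and}\qquad
 |u'(0)|\le C\Bigl(\frac{\omega_j}\beta+\beta\Bigr)\ \text{ at time }t(\beta).
\end{equation}

{\bf The case $h_j\le A$.} Let $\rho=\rho(h_j)\ge c_1/\ell$ and $\beta=\varepsilon\rho/\sqrt\ell$, with a small absolute $\varepsilon>0$. This choice is admissible, since $\delta(t_1)\le K\gamma\ell=o(\rho)$ by (I). Moreover $\omega_j/\beta=o(\rho)$, because $\gamma^2\ell^{11/2}=o(1)$. At time $t(\beta)$, the estimates~\eqref{basic} and~\eqref{stop} give $a\le C(|u'(0)|+\delta)\le C\varepsilon\rho$. Hence
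\[
 E_0\ge-\tfrac12\ell a^2\ge-C\varepsilon^2\ell\rho^2 .
\]
But $E_0\le b_j+2\omega_j\le-c\ell\rho^2$ by~\eqref{rho}. For small $\varepsilon$ this is a contradiction.

{\bf The case $h_j>A$.} Now $\ell>A/2$, and for large $A$ we have
\begin{equation}\label{low}
 E_0\le\ell\bigl(-\tfrac14+c_0/A\bigr)+2\omega\le-\ell/5 .
\end{equation}
We will spread the smallness of $u$ near $x=0$ over the whole cell, one dyadic scale at a time. Let $\chi_R(x)=\chi(x/R)/R$ and $e_R=\int\chi_Re$. Integration by parts gives $\dot e_R=-\int(\chi_Rv-\chi_R'u')'w_t$. By~\eqref{local} and~\eqref{lyap},
\begin{equation}\label{flux}
 |\dot e_R|\le C\bigl(R^{-3/2}d+R^{-1}d^2\bigr)\qquad\text{for }t_0<t<t_1,\quad 1\le R\le\ell .
\end{equation}

Let $R_*$ be a large absolute constant. We claim that if $R_*\le R\le\ell$, $d\le1/R$, and $r\in\{R/2,R\}$, then
\begin{align}
 H(0)&\le C\bigl(|e_r|^{1/2}+R^{-1/4}\bigr),\label{av1}\\
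 e_r&=\Lambda(T)/T+O(R^{-1/4})\qquad\text{if }H(0)\le\tfrac1{16},\text{ where }T=T(H(0)).\label{av2}
\end{align}
Indeed, on $[0,R]$ the function $u$ is bounded in $C^2$, while $v$ and $H-H(0)$ are $O(R^{-1/2})$. The identity $e=\frac12(uu')'-\frac14u^4+\frac12uv$ gives $\int\chi_ru^4=-4e_r+O(R^{-1/2})$. Averaging the inequality $H\le e+u^2$ now yields~\eqref{av1}.

If $H(0)\le\frac1{16}$, then $|u|<\frac12$ on $[0,R]$, because $u(0)=0$ and $|u|=\frac12$ implies $H\ge\frac7{64}$. In this strip $(u,u')$ lies within $O(R^{-1/4})$ of the closed orbit of $\phi''+\phi-\phi^3=0$ on the level $H(0)$. By Gronwall's inequality, the mean of $e$ over any subinterval of length $T$ is $\Lambda(T)/T+O(R^{-1/4})$. Averaging these means against $\chi_r$ proves~\eqref{av2}.

By~\eqref{av1} there is an absolute $\varepsilon>0$ such that, for large $R_*$, the bound $|e_r|\le\varepsilon$ implies $H(0)\le\frac1{16}$. Let $R_i=2^{i-N}\ell$ for $0\le i\le N$, where $R_*\le R_0<2R_*$; this is possible if $A\ge2R_*$. Put $\tau_i=t(1/R_i)$, which is defined because $d(t_1)\le C\gamma\ell^{3/2}\le1/\ell$. Let $m_i$ be the value of $e_{R_i}$ at time $\tau_i$.

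If we choose first $R_*$ large and then $\omega$ small, then~\eqref{stop} and~\eqref{av2} give $|m_0|\le\varepsilon/2$. Between $\tau_i$ and $\tau_{i+1}$ the average $e_{R_i}$ changes by at most $C\omega R_i^{-1/2}$, by~\eqref{stop} and~\eqref{flux}. If its modulus at time $\tau_{i+1}$ is at most $\varepsilon$, then~\eqref{av2} applies at that time to both $r=R_i$ and $r=R_{i+1}$. Hence
\[
 |m_{i+1}-m_i|\le CR_i^{-1/4}.
\]
These errors sum to at most $CR_*^{-1/4}\le\varepsilon/2$, and induction gives $|m_N|\le\varepsilon$. At time $\tau_N$ we thus have $H(0)\le\frac1{16}$, and therefore $|u|<\frac12$ on the whole cell. Then $E_0\ge-\ell/8$, which contradicts~\eqref{low}. This proves Lemma~\ref{barrier}.\qed

\section{Identifying the energy minimizers}\label{secmin}

We now prove parts (b) and (c) of Theorem~\ref{main}. The strategy of cutting a competitor into cells and using convexity is M\"uller's~\cite{Mu}. We give the argument because we need it uniformly in $L$.

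\subsection{The cell energy and local minimizers}

\begin{lemma}[Convexity of the cell energy]\label{convex}
Let $\cE(\ell)=\tilde E(U_\ell)$. For $\log(1/\gamma)\le\ell\le(M/\gamma)^{1/3}$, the state $U_\ell$ exists and is a nondegenerate local minimizer on the cell, and
\[
 \cE(\ell)=\tfrac12c_0+\tfrac16\gamma\ell^3+o(1),\qquad \cE''(\ell)=(1+o(1))\gamma\ell .
\]
If also $\gamma\ell^3\le5c_0$, then $\pm U_\ell$ are the only global minimizers on the cell.
\end{lemma}

\begin{proof}
Here $n\ge1$, so $\nu(q_1)<0$ and $U=U_\ell$ exists. It satisfies (II). Since $\phi_{2\ell}=\theta+O(\exp(-\ell))$ in $C^2[0,\ell]$, we get $U=\theta+O(s+\exp(-\ell))$ in $C^2$. Let $\eta=\sqrt\ell\,(s+\exp(-\ell))$. Then $\eta=o(1)$ and $\eta=o(\gamma\ell^3)$.

Let $G=(-\partial_x^2)^{-1}$ on the cell, so that $\|\gamma G\|\le s$. By~\eqref{coer}, the Hessian $\cH=-\partial_x^2-1+3U^2+\gamma G$ satisfies $\cH\ge c$. In particular $U$ depends smoothly on $\ell$. Rescaling the cell to unit length and differentiating the critical value twice, we find
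\[
 \ell^2\cE''=\|U'\|^2+3\gamma\|w\|^2-4\int z\,\cH^{-1}z,\qquad z=U''+\gamma GU .
\]
Now $z=\theta''+O(\eta)$ in $L^2$, and $(-\partial_x^2-1+3\theta^2)(x\theta')=-2\theta''$. After an exponentially small correction of the boundary condition at $\ell$, this gives $\cH^{-1}z=-\frac12x\theta'+O(\eta)$ in $L^2$. The first and third terms therefore cancel up to $O(\eta)$. As $3\|w\|^2=(1+o(1))\ell^3$, both formulas follow.

A global minimizer is a nonzero equilibrium. Those outside $\cC_1$ have $\tilde E\ge b_2-\omega+\ell/4=\frac32c_0-\omega-o(1)$. For $\gamma\ell^3\le5c_0$ this exceeds $\cE(\ell)\le\frac43c_0+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The assumptions say that $\ell$ lies in the range of Lemma~\ref{convex}, whose proof also covers nearby lengths. Let $u$ have mean zero and be $H^1$-close to $u_k$. Cut $(0,L)$ at one zero of $u$ near each zero of $u_k$, and likewise at zeros of $w$. This produces $2k$ cells with lengths $\ell_i$ near $\ell$, on which $u$ is close to $\pm U_{\ell_i}$ up to reflection. Hence $\tilde E(u)\ge\sum\cE(\ell_i)\ge2k\cE(\ell)$, with equality only for $u=u_k$.
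\end{proof}

\subsection{Global minimizers for $\gamma L^3\ge1$}

We measure lengths in units of $\ell_*=\gamma^{-1/3}$ and set $W(y)=w(\ell_*y)/\ell_*$. Then
\[
 \tilde E=\int\Bigl(\frac{W''^2}{2\ell_*}+\ell_*\frac{(1-W'^2)^2}4+\frac{W^2}2\Bigr)dy .
\]
We use the Modica-Mortola theorem~\cite{Mo} in the following form. Let $\gamma\to0$, let the interval lengths tend to $\tau\in(0,\infty)$, and let $\tilde E$ stay bounded. Then a subsequence converges uniformly to a function $W$ with slopes $\pm1$ and finitely many corners, say $N$, and $\liminf\tilde E\ge c_0N+\frac12\int W^2$.

A linear piece of length $r$ contributes at least $r^3/24$ to $\frac12\int W^2$, and at least $r^3/6$ if $W$ does not change sign on it. If $W$ vanishes at both endpoints, Jensen's inequality therefore gives
\begin{equation}\label{sharp}
 c_0N+\tfrac12\int W^2\ge\tau D(\tau/N),\qquad D(r)=\frac{c_0}r+\frac{r^2}{24}.
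\end{equation}
Equality holds only for the regular zigzag, which changes sign unless $N=1$. The function $D$ is strictly convex and attains its minimum $D_*$ at $(12c_0)^{1/3}>2$. Moreover, $D(r/2)<D(r)$ if $r^3>32c_0$, and $32c_0<3.5^3$.

Let $\tau_0\le1$ be a small absolute constant. By Lemma~\ref{convex}, $f(r)=2\cE(r\ell_*/2)$ converges to $rD(r)$ in $C^2[\tau_0,4]$. For $\tau\ge\tau_0$ let
\[
 \cP(\tau)=\min\{kf(\tau/k):k\in\mathbb N,\ \tau_0\le\tau/k\le4\},
\]
which is the energy of a periodic state, and let $\cP(0)=0$. Since $f$ is convex, $\cP$ is subadditive. By the properties of $D$, a minimizing $k$ has $\tau/k\le3.5$. Since $f'\le3$, stretching in steps of at most $1/2$ gives
\begin{equation}\label{plip}
 \cP(\tau)\le\cP(\tau')+3(\tau-\tau')\qquad\text{for }\tau_0\le\tau'\le\tau .
\end{equation}
As $f(1)<3$, this also holds for $\tau'=0$ and $\tau\ge1$.

\begin{lemma}[Pieces of one sign]\label{piece}
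Let $\gamma$ be small, and let $W\ge0$ vanish at the endpoints of an interval of length $\tau\ge\tau_0$. Then $\tilde E\ge\cP(\tau)$. In the case of equality, $\tau\le4$ and $u$ consists of two reflected copies of $\pm U_{\tau\ell_*/2}$.
\end{lemma}

\begin{proof}
Consider any sequence with $\gamma\to0$ and $\tilde E\le\cP(\tau)$. On a subinterval of length $r$, with no boundary conditions, a nonnegative limit has energy at least $4^{1/3}D_*r-c_0$. If $\tau$ were unbounded, then cutting into subintervals of large bounded length would give $\tilde E\ge1.5D_*\tau$. This is impossible, since $\cP(\tau)/\tau\to D_*$.

So $\tau$ converges along a subsequence, and $\cP(\tau)$ tends to $\min_N\tau D(\tau/N)$. By~\eqref{sharp}, the limit of $W$ is a single symmetric tooth, and $\tau^3\le32c_0$ in the limit. Cut $w$ at a maximum point. This gives two cells whose lengths satisfy $\gamma\ell_i^3\to\tau^3/8\le4c_0$. By Lemma~\ref{convex}, eventually
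\[
 \tilde E\ge\cE(\ell_1)+\cE(\ell_2)\ge f(\tau)\ge\cP(\tau),
\]
and equality forces the stated form.
\end{proof}

Now let $u$ be a global minimizer and $\tau=L/\ell_*\ge1$. Then $\tilde E(u)\le\cP(\tau)<L/4$, so $u\ne0$. The function $W$ is analytic and has finitely many nodal intervals. On each of them $u$ has a zero. Either $|u|\le\frac12$ throughout the interval, or $|u|$ passes from $0$ to $\frac12$. So a nodal interval of length $r<\tau_0$ carries energy at least $c\min\{r\ell_*,1\}\ge4r$, provided $\tau_0$ is small.

Let $\tau'$ be the total length of the other nodal intervals. Lemma~\ref{piece}, subadditivity, and~\eqref{plip} give
\[
 \cP(\tau')+4(\tau-\tau')\le\tilde E(u)\le\cP(\tau)\le\cP(\tau')+3(\tau-\tau').
\]
Hence $\tau'=\tau$, and equality holds in Lemma~\ref{piece} on every nodal interval. Their lengths agree, since $f$ is strictly convex, and the signs of $w$ alternate, since $u$ is continuous. Thus $u=\pm u_k$ with $\gamma\ell^3\le8\le M$, as claimed.

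\subsection{Global minimizers for $\gamma L^3\le1$}

Let $u\ne0$ be a global minimizer. We first show that for small $\gamma$ it has exactly one zero, and that this zero is simple. Consider a sequence with $\gamma\to0$ and $L\to L_\infty\in[\pi,\infty]$.

If $L_\infty=\pi$, then $u\to0$ and $u/\|u\|_\infty\to\pm\cos x$ in $C^1$ along a subsequence. If $\pi<L_\infty<\infty$, a subsequence converges in $C^1$ to a nonconstant minimizer of $E_0$ with mean zero. Such a minimizer is strictly monotone~\cite{CGS}, and its derivative has no interior zero because it solves an autonomous second-order equation. In both cases the claim follows.

If $L_\infty=\infty$, then $\tilde E(u)\le c_0+\frac1{24}+o(1)$. The total variation of $v$ is $O(\gamma L^2)$, and its mean is that of $u^3-u$. Both tend to zero. As in~\eqref{basic}, $u$ is bounded and $H$ has oscillation $o(1)$, and by the energy bound $H\to\frac14$. Near each zero, $u$ therefore converges in $C^1$ to $\pm\theta$. So the zeros are simple, far from each other and from the boundary, and each costs $c_0-o(1)$. Hence there is only one.

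It remains to prove symmetry. We use a change of variables from the theory of twist systems~\cite{BV} and a comparison argument as in~\cite{BO}. Since $v'=\gamma w$, the quantity
\[
 J=\tfrac12u'^2-uu''-\tfrac12u^2+\tfrac34u^4-\tfrac\gamma2w^2
\]
is constant. Using $Q(u)+\int u^4=0$, Poincar\'e's inequality, and $\gamma L^2\le1$, we get
\[
 JL=\int\bigl(u'^2+\tfrac14u^4-\gamma w^2\bigr)\ge\tfrac14\int(u^2-5\gamma w^2)\ge0 .
\]
We may assume $w\ge0$. On each side of the zero of $u$, regard $y=|u|^{3/2}$ as a function of $w\in[0,\max w]$. The two functions $y_1,y_2$ obtained in this way satisfy
\[
 -\frac23\,\frac{y_{ww}}y=\frac{J+\gamma w^2/2}{u^4}+\frac1{2u^2}-\frac34 ,
\]
and the right-hand side is strictly decreasing in $y$. The Wronskian $y_{1,w}y_2-y_1y_{2,w}$ vanishes at $w=0$ by the Neumann conditions. It tends to zero at $\max w$, because the zero of $u$ is simple. On a maximal interval where $y_1>y_2$ it would increase strictly from a nonnegative to a nonpositive value, which is impossible. The same applies with the indices exchanged, so $y_1=y_2$ and $u$ is odd about $L/2$.

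Thus $u\in X_1$, and $u$ has one sign on the cell. Testing its equation with $\sin q_1x$ gives $\nu(q_1)<0$. Hence $u=\pm u_1$, and $1\ge k_0$. This completes the proof of Theorem~\ref{main}.\qed

\section{Conclusion and open problems}\label{secend}

For small $\sigma/\lambda$, the homogeneous state connects to all nontrivial global minimizers, and the number of local minimizers it reaches is unbounded. The natural complete statement would be that every nontrivial local minimizer is reached for all $\lambda,\sigma>0$. We have neither proved nor disproved this.

Our constant $\gamma_0$ is not explicit. For $\sigma/\lambda\ge9/100$, Theorem~\ref{explicit} would settle the case of global minimizers if these were known to lie in spaces $X_k$ with $k$ unstable. We have shown this only at the parameters of~\cite{CW}. For $k$ far below $(\sigma\sqrt\lambda)^{1/3}$ our estimates no longer separate the energy bands. Finally, for nonzero mass the odd symmetry on which the method rests is lost.

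\appendix
\section{Numerical estimates for $\lambda=16\pi^2$ and $\sigma=16$}

Here we prove Theorem~\ref{explicit}(b); all computations can be done by hand. We use the variable $\vartheta\in(0,\pi)$, write $\av{\cdot}$ for the mean, and normalize $Q(\sum z_j\cos j\vartheta)=\frac12\sum\nu_jz_j^2$. The numbers $\nu_j=j^2/16-1+16/(\pi j)^2$, rounded to four decimals, are
\[
\begin{array}{|c|ccccc|}\hline
 j&1&2&3&4&5\\
 \nu_j&0.6836&-0.3447&-0.2574&0.1013&0.6273\\ \hline
 j&6&7&8&9&10\\
 \nu_j&1.2950&2.0956&3.0253&4.0825&5.2662\\ \hline
\end{array}
\]
and $\nu_j>6.5$ for $j\ge11$. So Theorem~\ref{explicit}(a) applies to $k=2,3$.

An equilibrium $u$ has mean energy $-\frac14\av{u^4}$. Let $N_k=\av{u_k^4}$. By Lemma~\ref{one}, $\pm u_2$ are the minimizers on the invariant space of even modes, and $\pm u_3$ those on the space of odd modes. Minimizing along rays, we obtain
\begin{equation}\label{ray}
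 Q(z)^2\le N_k\av{z^4}\quad\text{for $z$ in the respective space with }Q(z)<0 .
\end{equation}
In particular $N_k\ge\frac23\nu_k^2$, and $N_2\ge0.0792$.

\subsection{The local minimizer}

Write $u_3=b\cos3\vartheta+z$, where $z$ contains the modes $9,15,\dots$, and choose the sign so that $b\ge0$. From $N_3=\frac12|\nu_3|b^2-Q(z)$ and $N_3\ge\max\{\frac23\nu_3^2,\frac14b^4\}$ we get $\frac43|\nu_3|\le b^2\le2|\nu_3|$. Convexity gives $N_3\ge\frac38b^4+\frac12b^3z_9$, and hence $\frac38b^4\le\frac12|\nu_3|b^2+b^6/(8\nu_9)$. Therefore
\[
 b\ge0.5857,\qquad b^2\le0.359,\qquad N_3\le0.0463<N_2 .
\]
Testing the equation with $z$ and using the monotonicity of the cube gives $Q(z)\le-b^3z_9/8$. Write $z=-\kappa\cos9\vartheta+\zeta$, where $\kappa=b^3/(8\nu_9)\le0.0066$. Then $\sum\nu_j\zeta_j^2\le\nu_9\kappa^2$. Since $\nu_j/j^2$ increases for $j\ge9$,
\[
 \|\zeta\|_\infty\le3\kappa\,(\pi^2/8-1)^{1/2}\le0.0097 .
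\]
Moreover $|b\cos3\vartheta-\kappa\cos9\vartheta|\ge(b-\kappa)|\cos3\vartheta|$. The inequality $(x+y)^2\ge\frac{39}{40}x^2-39y^2$ now yields $3u_3^2\ge0.98\cos^23\vartheta-0.012$.

Let $p=\sum_{j\ge1}p_j\cos j\vartheta$. Keeping only the modes $0,1,5,7$ of $p\cos3\vartheta$, we see that twice the second variation at $u_3$ in the direction $p$ is at least
\[
 \sum(\nu_j-0.012)p_j^2+0.245\bigl[2p_3^2+(p_2+p_4)^2+(p_2+p_8)^2+(p_4+p_{10})^2\bigr].
\]
Minimizing over $p_8$, $p_{10}$, and $p_4$ leaves at least $(0.226+0.139-0.357)p_2^2$. All remaining coefficients are positive as well. Hence $u_3$ is a nondegenerate local minimizer.

\subsection{The global minimizer}

Let $u=p+r$ be a global minimizer, split into its even and odd modes. Since $N_3<N_2$, it suffices to rule out that both parts are nonzero. Suppose that they are. Testing the equation gives
\[
 P:=-Q(p)=\av{p^4}+3\av{p^2r^2},\qquad S:=-Q(r)=\av{r^4}+3\av{p^2r^2},\qquad P+S\ge N_2 .
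\]
By~\eqref{ray}, $S\le S^2/\av{r^4}\le N_3$. Thus $P^2/\av{p^4}\ge P\ge N_2-N_3>0.18^2$, and so
\begin{equation}\label{cone}
 \sum(\nu_j+0.18)p_j^2\le0 .
\end{equation}
Let $f=(2\cos5\vartheta+\cos\vartheta)\,p$. Its coefficients are $f_j=p_{|j-5|}+p_{j+5}+\frac12(p_{j-1}+p_{j+1})$ for odd $j$, with $p_0=0$. Put $\Gamma=-\sum f_j^2/\nu_j$. The ordinary and the reverse Cauchy-Schwarz inequalities give
\[
 \tfrac52\av{p^2r^2}\ge\av{fr}^2\ge\tfrac12\Gamma S .
\]
We claim that $0.095\,\Gamma>2P$. Since $\frac65N_2\ge0.095$, this implies $3\av{p^2r^2}>PS/N_2$. With~\eqref{ray} we then obtain $P>P(P+S)/N_2\ge P$, the desired contradiction.

By~\eqref{cone}, the claim follows if the form $0.095\,\Gamma+\sum(2\nu_j+0.18)p_j^2$ is positive definite. We have $0.095/|\nu_3|\ge0.369$, while $0.095/\nu_j$ is at most
\[
 0.139,\quad0.152,\quad0.046,\quad0.024,\quad0.015
 \qquad\text{for } j=1,\ 5,\ 7,\ 9,\ \text{and } j\ge11 .
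\]
Split $f_j=x_j+y_j$, where $x_j$ collects the terms containing $p_2$ and $p_4$. Then $y_1=p_6$ and $y_3=p_8$. For $j\ge5$ we have $y_j^2\le3(p_{j-5}^2+p_{j+5}^2)+\frac32(p_{j-1}^2+p_{j+1}^2)$, with indices below $6$ omitted. Now use
\[
 f_3^2\ge\tfrac{14}{15}x_3^2-14y_3^2,\qquad f_j^2\le\tfrac54x_j^2+5y_j^2\quad(j\ne3).
\]
The terms $y_j$ subtract at most $2.41p_6^2+5.92p_8^2+6.84\sum_{j\ge10}p_j^2$. These coefficients are smaller than the corresponding numbers $2\nu_j+0.18$. The terms in $p_2$ and $p_4$ are at least
\begin{multline*}
 0.3444\bigl(\tfrac32p_2+\tfrac12p_4\bigr)^2
 -\tfrac54\Bigl[0.139\bigl(\tfrac12p_2+p_4\bigr)^2+0.046p_2^2+0.062p_4^2\Bigr]
 -0.51p_2^2+0.382p_4^2\\
 \ge0.16p_2^2-0.35|p_2p_4|+0.21p_4^2 .
\end{multline*}
This is positive definite, since $0.35^2<4\cdot0.16\cdot0.21$. The proof of Theorem~\ref{explicit} is complete.\qed

\end{document}
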